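\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Ka}{\mathcal{K}}
\newcommand{\Bw}{\mathcal{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Stability of Struwe's decomposition without classification]{Sharp quantitative stability of Struwe's decomposition without classification of bubbles: Gromov hyperbolic manifolds and symmetric spaces}
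\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a noncompact Riemannian manifold on which a connected group of isometries acts cocompactly, and consider the Poincar\'e--Sobolev equation
$$-\Delta u-\la u=|u|^{p-1}u,\qquad u\in H^1(M),\quad \la<\la_1(M).$$
On real hyperbolic space its positive solutions (bubbles) are unique up to isometries and nondegenerate. The known multi-bubble estimates depend on these two facts. We show that neither is needed.

If $M$ is Gromov hyperbolic and $p$ is subcritical, every $u\ge0$ of bounded energy, with residual $\Gamma$ in $H^{-1}$, lies within distance $C(\Gamma^\theta+\zeta_p(\Gamma))$ of a sum of bubbles whose interactions are at most $C\Gamma$. Here $\theta>0$ is the exponent that a single bubble already requires, and $\zeta_p(\Gamma)$ is $\Gamma$, $\Gamma|\log\Gamma|^{1/2}$ or $\Gamma^{p/2}$ according as $p>2$, $p=2$ or $p<2$. The function $\zeta_p$ is optimal. This covers all rank one symmetric spaces of noncompact type, Damek--Ricci spaces, homogeneous manifolds of negative curvature, and the Hardy--Sobolev--Maz'ya equations, including those for which symmetry is broken. We prove the same estimate near sums of $K$-invariant bubbles on every symmetric space $G/K$ of noncompact type, of any rank.
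\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the multi-bubble stability of the Poincar\'e--Sobolev equation on spaces where its positive solutions are not known. We begin with the setting.

\subsection{The Poincar\'e--Sobolev inequality on manifolds with a cocompact group}
Throughout, $M$ is a complete, connected, noncompact Riemannian manifold of dimension $n\ge2$. We assume that the identity component $G$ of its isometry group acts cocompactly, and we fix a point $o\in M$. Let $\la_1$ be the bottom of the spectrum of $-\Delta$, and let
$$\la<\la_1,\qquad 1<p\le \frac{n+2}{n-2}\quad(1<p<\infty\text{ if }n=2).$$
We call $p$ subcritical if $(n-2)p<n+2$. Put $L=-\Delta-\la$. Then $\|u\|_\la^2=\int_M(|\nabla u|^2-\la u^2)$ defines an equivalent norm on $H^1(M)$, and $\|u\|_{L^{p+1}}\le C\|u\|_\la$. The equation associated with this inequality is
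\begin{equation}\label{eq}
Lu=|u|^{p-1}u,\qquad u\in H^1(M).
\end{equation}
A \emph{bubble} is any positive solution of \eqref{eq}, and $\mathcal Z$ is the set of all bubbles. The group $G$ acts on $\mathcal Z$ by $gu=u\circ g^{-1}$. For subcritical $p$, concentration compactness shows that $\mathcal Z$ is not empty. We consider two classes of manifolds.

\begin{itemize}
\item[\textbf{(H)}] $M$ is Gromov hyperbolic.
\item[\textbf{(S)}] $M=G/K$ is a symmetric space of noncompact type, of any rank, and $K$ is the stabilizer of $o$.
\end{itemize}

Class (H) contains the real, complex, quaternionic and octonionic hyperbolic spaces, the Damek--Ricci spaces, and all homogeneous manifolds of negative curvature. It is closed under products with closed manifolds, and it contains the cylinders $\R\times F$ with $F$ closed. For $M=\Hy^{h+1}\times\mathbb S^{k-1}$, with $k\ge2$ and $n=k+h\ge3$, the substitution $v=|y|^{-(n-2)/2}u$ turns \eqref{eq} into the Hardy--Sobolev--Maz'ya equation
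\begin{equation}\label{HSM}
-\Delta v-\frac{\mu}{|y|^2}v=|y|^{\frac{(p+1)(n-2)}2-n}|v|^{p-1}v\quad\text{on }(\R^k\setminus\{0\})\times\R^h,
\end{equation}
where $\mu=\la+\frac{(k-2)^2-h^2}4$ is any number below the Hardy constant $\frac{(k-2)^2}4$. The case $h=0$ is equivalent to the Caffarelli--Kohn--Nirenberg equation.

\subsection{The quantitative stability problem}
The residual of $u\in H^1(M)$ is
$$\Gamma(u)=\big\|Lu-|u|^{p-1}u\big\|_{H^{-1}}.$$
Compactness theorems in the style of Struwe \cite{St} say that a nonnegative function of bounded energy with small residual is close to a sum of bubbles. The stability problem asks for the best bound on this distance in terms of $\Gamma(u)$.

For the critical Sobolev equation in $\R^n$, the answer is due to Ciraolo, Figalli and Maggi \cite{CFM} for one bubble. For several bubbles it is due to Figalli and Glaudo \cite{FG} when $n\le5$, and to Deng, Sun and Wei \cite{DSW} when $n\ge6$.

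\subsection{Known results}
On $\Hy^n$ with $n\ge3$, bubbles are radial and unique up to isometries \cite{MS}, and they are nondegenerate \cite{GS}. The qualitative decomposition is in \cite{BS}. Bhakta, Ganguly, Karmakar and Mazumdar proved linear stability for one bubble in \cite{BGKM1}, and their article \cite{BGKM2} is our starting point.

\begin{theorema}[\cite{BGKM2}]
Near sums of at least two distant bubbles on $\Hy^n$, the distance to sums of bubbles is $O(\Gamma(u))$ when $p>2$. This estimate fails when $1<p\le2$.
\end{theorema}

Wei, Yan and Yang \cite{WYY} have treated the sum of one hyperbolic and one Aubin--Talenti bubble. On the cylinder, Wei and Wu \cite{WW1} found the sharp rates for the radial Caffarelli--Kohn--Nirenberg bubbles in the nondegenerate range. On the Felli--Schneider curve these bubbles degenerate, and the exponent $1/3$ appears \cite{ZZ,WW2}. On complex hyperbolic space, Li \cite{Li} obtained stability of extremals and global compactness for a family of equations that lift to the Heisenberg group.

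The multi-bubble estimates just listed all start from a complete description of the bubble and of the kernel of its linearization. For most manifolds in (H) and (S) there is no such description. The method of moving planes is not available on complex hyperbolic space, many of these manifolds have no rotations, and the extremals for \eqref{HSM} can break the symmetry of the equation \cite{GM}.

\subsection{Main results of the article}
We first isolate the loss caused by a single bubble.

\begin{definition}
A number $\theta\in(0,1]$ is a \emph{stability exponent} for $V\in\mathcal Z$ if $\dist_{H^1}(u,\mathcal Z)\le C\,\Gamma(u)^\theta$ for some $C$ and all $u$ in an $H^1$-neighbourhood of $V$.
\end{definition}

\begin{proposition}\label{one}
Every bubble $V$ has a stability exponent. If the kernel of $L-pV^{p-1}$ is the tangent space of the orbit $GV$, then $\theta=1$ is one.
\end{proposition}

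Define $\zeta_p(0)=0$ and, for $t>0$,
$$\zeta_p(t)=\begin{cases}t,&p>2,\\ t\,(1+|\log t|)^{1/2},&p=2,\\ t^{p/2},&1<p<2.\end{cases}$$
Our main theorem says that passing from one bubble to $N$ bubbles costs only $\zeta_p$.

\begin{theorem}\label{main}
Let $V^1,\dots,V^N$ be bubbles, and let $\theta$ be a stability exponent for each of them. Assume either that \textup{(H)} holds, or that \textup{(S)} holds and every $V^i$ is $K$-invariant. Then there are $\delta,C>0$ with the following property. If $u\in H^1(M)$ and $g_1,\dots,g_N\in G$ satisfy
$$\Big\|u-\sum_{i=1}^Ng_iV^i\Big\|_\la\le\delta,\qquad d(g_io,g_ko)\ge\frac1\delta\quad(i\ne k),$$
then there are bubbles $U_1,\dots,U_N$ such that
\begin{equation}\label{est}
\Big\|u-\sum_{i=1}^NU_i\Big\|_\la\le C\big(\Gamma(u)^\theta+\zeta_p(\Gamma(u))\big),
\qquad
\sum_{i\ne k}\int_MU_i^pU_k\le C\,\Gamma(u).
\end{equation}
\end{theorem}

The critical exponent is allowed here. The bubbles may be mutually noncongruent and degenerate. In case (H) they need not have any symmetry. For subcritical $p$ we obtain a global statement.

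\begin{theorem}\label{global}
Assume \textup{(H)}, and let $p$ be subcritical and $E>0$.
\begin{itemize}
\item[(a)] The bubbles with $\|V\|_\la\le E$ form a compact set modulo $G$. Their energies take finitely many values, and they have a common stability exponent.
\item[(b)] For each such exponent $\theta$ there is $C>0$ such that every $u\ge0$ with $\|u\|_\la\le E$ satisfies \eqref{est} for some $N\ge0$ and some bubbles $U_1,\dots,U_N$.
\end{itemize}
The same holds in case \textup{(S)} if every bubble with $\|V\|_\la\le E$ is a translate of a $K$-invariant one. In particular it holds on every product of real hyperbolic spaces.
\end{theorem}

The term $\Gamma^\theta$ is, by definition, what one bubble requires, and a linear term is trivially necessary. For $p\le2$ the term $\zeta_p$ is necessary too.

\begin{theorem}\label{sharp}
Assume \textup{(H)}, let $p\in(1,2]$ be subcritical, and let $V$ be any bubble. There are $c>0$, $g_m\in G$ and $u_m\ge0$ such that $\|u_m-V-g_mV\|_\la\to0$, $0<\Gamma(u_m)\to0$, and
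$$\Big\|u_m-\sum_iU_i\Big\|_\la\ge c\,\zeta_p(\Gamma(u_m))$$
for every finite family of bubbles $U_i$.
\end{theorem}

\begin{remark}
On $\Hy^n$, $n\ge3$, we have $\theta=1$ by \cite{MS,GS}. Theorem \ref{main} then contains the estimate of \cite{BGKM2}, and for $p<2$ it gives the exponent $p/2$ anticipated in \cite[Section 9]{BGKM2}. The main content, however, is the case in which the bubbles are unknown. For instance, Theorem \ref{global} applies to \eqref{HSM} for every subcritical $p$ and every admissible $\mu$, and to all complex hyperbolic spaces.
\end{remark}

\begin{remark}
We do not classify the bubbles, and we do not compute $\theta$ for degenerate ones. In higher rank we treat only $K$-invariant bubbles, and we do not claim that $\zeta_p$ is optimal there. At the critical exponent our result is local, and Aubin--Talenti bubbles are not considered.
\end{remark}

\subsection{Main hurdles, novelty and strategy of the proof}
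\begin{itemize}
\item Interaction integrals are usually computed from explicit decay rates. We derive them from one inequality: the energy of the minimum of two potentials is at most their scalar product. This gives the function $\zeta_p$ on every cocompact manifold.

\item A degenerate bubble is replaced by an analytic family of approximate solutions, to which the \L ojasiewicz inequality applies. This idea goes back to Simon \cite{Si} and was used for stability in \cite{ENS}. Since $t\mapsto t^p$ is not analytic at $0$, we build the family in a space weighted by the Green function.

\item The remainder in the decomposition of $u$ can be much larger than the interaction $Q$ that we have to detect. We test the equation with Killing derivatives of the \emph{deformed} bubbles. The deformation then drops out by an exact conservation law, and the remainder enters only quadratically.

\item If $Q\gg\Gamma$, the limit is an equilibrium of bubbles in the fields of Martin kernels. In case (H) we look at an outermost bubble, as in the geometric lemma of \cite[Section 8]{BGKM2}. It feels a single minimal Martin kernel. We show that some Killing field dilates this kernel, so the force is nonzero whatever the shape of the bubble.

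\item In higher rank the force need not point along the geodesic joining two bubbles. We show that it lies in the same Weyl chamber. A virial identity then excludes an equilibrium, through an infinitesimal form of Araki's inequality \cite{Ar}.
\end{itemize}

Section \ref{s2} collects facts on the Green function. Section \ref{s3} contains the interaction integrals and Section \ref{s4} the analysis of one bubble. In Section \ref{s5} we prove Proposition \ref{one} and Theorems \ref{main} and \ref{global}, assuming a linear estimate (Section \ref{s6}) and the interaction estimate (Section \ref{s7}). Theorem \ref{sharp} is proved in Section \ref{s8}.

\subsection{Notations}
Integrals are taken over $M$ unless indicated. The scalar product of $\|\cdot\|_\la$ is $\langle\cdot,\cdot\rangle_\la$, and $H^{-1}$ carries the dual norm. The energy is $I(u)=\frac12\|u\|_\la^2-\frac1{p+1}\int|u|^{p+1}$. We write $\zeta=\zeta_p$. The constants in $\lesssim$ and $\approx$ depend on $M,\la,p$ and on the objects fixed in the statement at hand. For $X$ in the Lie algebra $\mathfrak g$ of $G$ we put $Xu=\frac d{dt}\big|_{t=0}u\circ e^{tX}$.

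\section{Basics on the Green function}\label{s2}

The manifold $M$ has bounded geometry, so Harnack's inequality and interior elliptic estimates hold uniformly. The operator $L:H^1\to H^{-1}$ is invertible, and $L^{-1}$ has a positive, symmetric, $G$-invariant kernel $\Gr$. The comparison principle for $L$ holds in $H^1$, as one sees by testing with positive parts.

Fix a smooth nonincreasing function $\phi\ge0$ on $[0,\infty)$ that is a positive constant near $0$ and has small support. Set
$$w_x=L^{-1}\big(\phi(d(x,\cdot))\big),\qquad w=w_o,\qquad Q(x,y)=\langle w_x,w_y\rangle_\la .$$
By Harnack's inequality and Agmon's decay estimate, there are $c,C>0$ such that
\begin{equation}\label{w1}
w_x(y)\approx Q(x,y)\approx\min\{1,\Gr(x,y)\},\qquad e^{-Cd(x,y)}\lesssim Q(x,y)\lesssim e^{-cd(x,y)}.
\end{equation}
These quantities change by a bounded factor when $x$ or $y$ moves a bounded distance. In particular $w_x\gtrsim w_x(z)w_z$ on the support of $Lw_z$. By comparison this holds on all of $M$, that is, $Q(x,z)Q(z,y)\lesssim Q(x,y)$. We use it in the two forms
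\begin{equation}\label{w2}
w_xw_y\lesssim Q(x,y),\qquad Q(x,y)\,w_x\lesssim w_y .
\end{equation}

We need two known descriptions of the Martin boundary.

\begin{theorema}[Ancona \cite{An1,An2}; see also \cite{KL}]\label{anc}
Assume \textup{(H)}. If $y$ lies on a minimizing geodesic from $x$ to $z$, then $Q(x,z)\approx Q(x,y)Q(y,z)$. As $y$ tends to a point $\xi$ of the Gromov boundary $\partial M$, the quotient $\Gr(\cdot,y)/\Gr(o,y)$ converges locally uniformly to a function $\Ka_\xi>0$. This function is minimal: if $Lh=0$ and $0\le h\le C\Ka_\xi$, then $h$ is a multiple of $\Ka_\xi$.
\end{theorema}

\begin{theorema}[Guivarc'h, Ji and Taylor {\cite[Chapter VIII]{GJT}}]\label{gjt}
Assume \textup{(S)}. Let $y_m\to\infty$, and let the unit vectors at $o$ pointing to $y_m$ converge to $e$. Along a subsequence, $\Gr(\cdot,y_m)/\Gr(o,y_m)$ converges in $C^1_{\rm loc}$ to a function $\Ka>0$. It is a joint eigenfunction of the invariant differential operators, and $\partial_e\log\Ka(o)\ge\sqrt{\la_1-\la}$.
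\end{theorema}

Both properties are read off from the explicit formula in \cite{GJT}. It expresses $\Ka$ as an average of Poisson kernels with parameter $\sqrt{\la_1-\la}\,e$, taken over Weyl chambers containing $e$.

A joint eigenfunction has the mean value property \cite[Chapter IV]{He}. Thus, for $K$-invariant $F\ge0$ and $g\in G$,
\begin{equation}\label{mv}
\int F(x)\,\Ka(gx)\,dx=\Ka(go)\int F\,\Ka .
\end{equation}

\section{Interaction of bubbles}\label{s3}

Sections \ref{s3}, \ref{s4} and \ref{s6} use neither (H) nor (S). Put $\eps=\min\{1,\frac{p-1}3\}$.

\subsection{Interaction of two potentials}

\begin{lemma}\label{two}
Let $x,y\in M$, $Q=Q(x,y)$ and $b,t>0$. Then
\begin{itemize}
\item[(a)] $\displaystyle\int_{\{w_x\le t\}}w_x^{1+b}w_y\lesssim t^{b/2}Q$, uniformly in $t$; in particular $\displaystyle\int w_x^{1+b}w_y\lesssim Q$;
\item[(b)] $\displaystyle\int_{\{w_y\le w_x\}}w_x^{2p-2}w_y^2\lesssim\zeta(Q)^2$;
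\item[(c)] $\displaystyle\int w_x^{p-\eps}w_y^{1+\eps}\lesssim Q^{1+\eps}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $v_1,v_2\in H^1$ satisfy $Lv_1\ge0$ and $Lv_2\ge0$, then
\begin{align*}
\langle v_1,v_2\rangle_\la&=\|\min\{v_1,v_2\}\|_\la^2+\langle v_2,(v_1-v_2)_+\rangle_\la+\langle v_1,(v_2-v_1)_+\rangle_\la\\
&\ge(\la_1-\la)\int\min\{v_1,v_2\}^2 .
\end{align*}
Take $v_1=2^jw_x$ and $v_2=w_y$, with $j\in\mathbb Z$. On $A_j=\{2^j\le w_y/w_x<2^{j+1}\}$ we have $\min\{v_1,v_2\}^2\ge2^{j-1}w_xw_y$. Hence
$$\int_{A_j}w_xw_y\lesssim Q\qquad\text{for every }j.$$
By \eqref{w2}, $w_x^2\lesssim2^{-j}Q$ on $A_j$, and $A_j$ is empty unless $2^j\gtrsim Q$.

On $A_j\cap\{w_x\le t\}$ we have $w_x^b\lesssim t^{b/2}(2^{-j}Q)^{b/4}$. Summing over $2^j\gtrsim Q$ gives (a).

On $A_j$ we have $w_x^{2p-2}w_y^2\lesssim2^j(2^{-j}Q)^{p-1}w_xw_y$. So the integral in (b) is at most
$$CQ^p\sum_{cQ\le2^j\le1}2^{j(2-p)}\lesssim\zeta(Q)^2.$$

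For (c), use $(w_xw_y)^\eps\lesssim Q^\eps$ and apply (a), noting that $p-2\eps>1$.
\end{proof}

\subsection{Interaction of several bubbles}

\begin{lemma}\label{many}
Let $x_1,\dots,x_N\in M$ and $W_i\approx w_i:=w_{x_i}$. Put
$$Q=\max_{i\ne k}Q(x_i,x_k),\qquad\sigma=\sum_iW_i,\qquad f=\sigma^p-\sum_iW_i^p .$$
Then, for every $i$,
$$\|f\|_{L^2}+\big\|(\sigma^{p-1}-W_i^{p-1})w_i\big\|_{L^2}\lesssim\zeta(Q),\qquad
\int\Big|f-pW_i^{p-1}\sum_{k\ne i}W_k\Big|\,w_i\lesssim Q^{1+\eps}.$$
\end{lemma}

\begin{proof}
At a given point, let $w_a\ge w_b$ be the two largest of $w_1,\dots,w_N$. Then $\sigma\approx w_a$ and $0\le f\lesssim w_a^{p-1}w_b$. Use Taylor's formula if $i=a$, and the inequality $w_i\le w_b$ if $i\ne a$. In both cases
\begin{gather*}
(\sigma^{p-1}-W_i^{p-1})w_i\lesssim w_a^{p-1}w_b,\\
\Big|f-pW_i^{p-1}\sum_{k\ne i}W_k\Big|w_i\lesssim w_a^{p-1}w_b^2+w_aw_b^p\lesssim w_a^{p-\eps}w_b^{1+\eps}.
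\end{gather*}
Now apply Lemma \ref{two}(b) and (c).
\end{proof}

\section{The linearized operator at one bubble}\label{s4}

Let $\Bw$ be the Banach space of functions $\psi$ with $\|\psi\|_\Bw=\|\psi/w\|_{L^\infty}<\infty$. Note that $\Bw\subset L^2$.

\begin{lemma}\label{weight}
Let $|a|\le C_0w^b$ with $b>0$.
\begin{itemize}
\item[(a)] The map $T\psi=L^{-1}(a\psi)$ is bounded from $\Bw$ to $\Bw\cap H^1$, and it is compact on $\Bw$.
\item[(b)] Let $\psi\in H^1\cap L^\infty_{\rm loc}$ solve $L\psi=a\psi+\kappa$, where $\kappa$ is bounded and supported in a ball $B$. Then
$$\|\psi\|_\Bw+\|\psi\|_\la\le C\big(\sup\nolimits_{B'}|\psi|+\sup|\kappa|\big),$$
where $C$ and the ball $B'$ depend only on $C_0$, $b$ and $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $T_t\psi=L^{-1}(a1_{\{w\le t\}}\psi)$. Split the integral defining $T_t\psi(y)$ into the parts inside and outside the unit ball around $y$. Lemma \ref{two}(a) gives
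\begin{equation}\label{tail}
\int_{\{w\le t\}}\Gr(y,z)\,w(z)^{1+b}\,dz\lesssim(t^b+t^{b/2})\,w(y).
\end{equation}
So $T$ is bounded on $\Bw$, and it maps $\Bw$ into $H^1$ because $a\psi\in L^2$. Moreover, the norms of $T_t$ on $\Bw$ and on $H^1$ tend to zero with $t$.

The operator $T-T_t$ is compact on $\Bw$. Indeed, it maps a bounded sequence to functions $v_m$ that are bounded in $C^1_{\rm loc}$ and solve $Lv_m=0$ outside a fixed ball $B''$. By comparison, $\|v_m-v_l\|_\Bw\lesssim\sup_{B''}|v_m-v_l|$, and the Arzel\`a--Ascoli theorem applies. This proves (a).

For (b), take $t$ small and write $(1-T_t)\psi=L^{-1}(a1_{\{w>t\}}\psi+\kappa)$. The right side is the potential of a bounded function with compact support. It remains to sum the Neumann series, which converges both in $H^1$ and in $\Bw$.
\end{proof}

Fix a bubble $V$. By elliptic regularity and Agmon's estimate, $V$ is smooth and decays exponentially. Hence $V^{p-1}\lesssim w^b$ for some $b>0$, by \eqref{w1}. Lemma \ref{weight}(b) and the identity $V=L^{-1}V^p$ give
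$$V\approx w .$$
The kernel of $L-pV^{p-1}$ in $H^1$ has finite dimension $\ell$. Choose $\eta=(\eta_1,\dots,\eta_\ell)$ in $C_c^\infty(M)$, dual in $L^2$ to a basis of this kernel. Testing with the kernel shows that, for $\psi\in H^1$ and $\beta\in\R^\ell$,
\begin{equation}\label{inj}
(L-pV^{p-1})\psi=\beta\cdot\eta\ \text{ and }\int\psi\,\eta=0\quad\Longrightarrow\quad\psi=0,\ \beta=0 .
\end{equation}

\begin{proposition}\label{family}
There is a real analytic map $s\mapsto(V_s,c(s))\in(\Bw\cap H^1)\times\R^\ell$, defined near $0\in\R^\ell$, with $V_0=V$, $c(0)=0$, $V_s\approx w$ and
\begin{equation}\label{Vs}
LV_s-V_s^p=c(s)\cdot\eta,\qquad\int(V_s-V)\,\eta=s .
\end{equation}
For each $X\in\mathfrak g$ the functions $XV_s$ are bounded in $\Bw\cap H^1$, and
\begin{equation}\label{kill}
(L-pV_s^{p-1})XV_s=c(s)\cdot X\eta,\qquad c(s)\cdot\int\eta\,XV_s=0 .
\end{equation}
\end{proposition}

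\begin{proof}
Since $v^p=V^p(v/V)^p$, the map $v\mapsto v^p$ is analytic from a neighbourhood of $V$ in $\Bw$ into $w^pL^\infty$. By Lemma \ref{weight}(a), the map
$$(v,c)\longmapsto\Big(v-L^{-1}(v^p+c\cdot\eta),\ \int(v-V)\eta\Big)$$
is analytic on $\Bw\times\R^\ell$ near $(V,0)$. Its derivative at $(V,0)$ is a compact perturbation of the identity, and it is injective by \eqref{inj}. The analytic inverse function theorem yields \eqref{Vs}. Analyticity in $H^1$ follows from $V_s=L^{-1}(V_s^p+c(s)\cdot\eta)$.

For $0<|t|\le1$, the difference quotient $\psi_t=(V_s\circ e^{tX}-V_s)/t$ lies in $H^1$ and solves
$$L\psi_t=a_t\psi_t+c(s)\cdot\frac{\eta\circ e^{tX}-\eta}{t}.$$
Here $|a_t|\lesssim w^{p-1}$, because $w\circ e^{tX}\approx w$. The functions $\psi_t$ are locally uniformly bounded. By Lemma \ref{weight}(b) they are bounded in $\Bw\cap H^1$. Letting $t\to0$ gives the bound on $XV_s$ and the first identity in \eqref{kill}.

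Finally, $I$ is $C^1$ on $H^1$ and invariant under $G$. So
$$0=I(V_s+t\psi_t)-I(V_s)=t\,c(s)\cdot\int\eta\,\psi_t+o(t),$$
which gives the second identity.
\end{proof}

\section{Proof of the main stability theorem}\label{s5}

\subsection{The decomposition of $u$}
Fix bubbles $V^1,\dots,V^N$, with the objects $\eta^i$, $V^i_s$, $c^i(s)$ of Section \ref{s4}. We work along sequences $u\in H^1$ and $g_i\in G$, whose index is suppressed, such that
\begin{equation}\label{seq}
\Big\|u-\sum_ig_iV^i\Big\|_\la\to0,\qquad d(x_i,x_k)\to\infty\quad(i\ne k),\qquad\text{where }x_i=g_io .
\end{equation}
Put $Q_{ik}=Q(x_i,x_k)$, $Q=\max_{i\ne k}Q_{ik}$ and $\Gamma=\Gamma(u)$, with $Q=0$ if $N=1$. Both $Q$ and $\Gamma$ tend to zero.

Let $s^i=\int(g_i^{-1}u-V^i)\eta^i$. Then $s^i\to0$, and we define
$$W_i=g_iV^i_{s^i},\qquad c^i=c^i(s^i),\qquad\eta_{(i)}=g_i\eta^i,\qquad\sigma=\sum_iW_i,\qquad\rho=u-\sigma .$$
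We have $\|\rho\|_\la\to0$. By \eqref{Vs},
\begin{equation}\label{orth}
\int\rho\,\eta_{(i)}=-\sum_{k\ne i}\int W_k\,\eta_{(i)}=O(Q).
\end{equation}
With $h=Lu-|u|^{p-1}u$ and $f=\sigma^p-\sum_iW_i^p$, the remainder solves
\begin{equation}\label{rho}
(L-p\sigma^{p-1})\rho+\sum_ic^i\cdot\eta_{(i)}=h+f+R(\rho),
\end{equation}
where $R(\rho)=|\sigma+\rho|^{p-1}(\sigma+\rho)-\sigma^p-p\sigma^{p-1}\rho$.

If $p\le2$, then $|R(\rho)|\lesssim\min\{|\rho|^p,\sigma^{p-2}\rho^2\}$. If $p>2$, then $|R(\rho)|\lesssim\sigma^{p-2}\rho^2+|\rho|^p$. In both cases
\begin{equation}\label{R}
\|R(\rho)\|_{H^{-1}}=o(\|\rho\|_\la),\qquad\int|R(\rho)|\,\sigma\lesssim\|\rho\|_\la^2 .
\end{equation}
Apply the linear estimate of Proposition \ref{lin} to \eqref{rho}. With \eqref{orth}, \eqref{R} and Lemma \ref{many}, it gives
\begin{equation}\label{rough}
\|\rho\|_\la+\sum_i|c^i|\lesssim\Gamma+\zeta(Q).
\end{equation}
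For $p\le2$ this is too weak to detect $Q$. However, $\zeta(Q)^2=o(Q)$ for every $p>1$, which leads to the following identity.

\begin{lemma}\label{test}
Fix $i$. Let $Z$ be bounded in $\Bw\cap H^1$, and put $\kappa=(L-p(V^i_{s^i})^{p-1})Z$. Then
$$\langle g_i\kappa,\rho\rangle+c^i\cdot\int\eta^iZ=p\sum_{k\ne i}\int W_i^{p-1}W_k\,g_iZ+O(\Gamma)+o(Q).$$
\end{lemma}

\begin{proof}
Test \eqref{rho} with $g_iZ$, which satisfies $|g_iZ|\lesssim w_{x_i}$. The errors are as follows.
\begin{itemize}
\item The term with $h$ is $O(\Gamma)$.
\item The terms with $c^k$, $k\ne i$, are $O(|c^k|Q)$.
\item Replacing $\sigma^{p-1}$ by $W_i^{p-1}$ costs $O(\zeta(Q)\|\rho\|_\la)$, by Lemma \ref{many}.
\item Replacing $f$ by $pW_i^{p-1}\sum_{k\ne i}W_k$ costs $O(Q^{1+\eps})$, by the same lemma.
\item The term with $R(\rho)$ is $O(\|\rho\|_\la^2)$, by \eqref{R}.
\end{itemize}
By \eqref{rough}, each of them is $O(\Gamma)+o(Q)$.
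\end{proof}

Take $Z=\partial_{s_j}V^i_s$ at $s=s^i$. By \eqref{Vs}, $\kappa$ is a bounded linear combination of the components of $\eta^i$, and $\int\eta^iZ$ is the $j$-th unit vector. So Lemma \ref{test}, \eqref{orth} and Lemma \ref{two}(a) improve \eqref{rough} to
\begin{equation}\label{fine}
|c^i|\lesssim\Gamma+Q .
\end{equation}

\subsection{Proof of Proposition \ref{one}}
Take $N=1$ and $g_1=\mathrm{id}$. Since the sequence in \eqref{seq} is arbitrary, \eqref{rough} shows that
\begin{equation}\label{single}
\|u-V_s\|_\la+|c(s)|\lesssim\Gamma(u),\qquad s=\int(u-V)\eta,
\end{equation}
for all $u$ near $V$. In particular, the bubbles near $V$ are exactly the functions $V_s$ with $c(s)=0$. They satisfy $V_s\approx w$ uniformly.

By the \L ojasiewicz inequality \cite{BM}, there is $\theta\in(0,1]$ such that $\dist(s,c^{-1}(0))\lesssim|c(s)|^\theta$ near $0$. By \eqref{single}, $\theta$ is a stability exponent.

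If the kernel is the tangent space of the orbit, then $g\mapsto\int(gV-V)\eta$ is a submersion at the identity. Hence $c$ vanishes near $0$, and \eqref{single} gives $\theta=1$. \qed

\subsection{Proof of Theorem \ref{main}}
If the theorem failed, there would be a sequence as in \eqref{seq} whose $m$-th term violates the conclusion with $C=m$. So it suffices to prove \eqref{est} along every such sequence, with a constant independent of the index.

By Proposition \ref{inter}, $Q=O(\Gamma)$. Then \eqref{rough} and \eqref{fine} give
$$\|\rho\|_\la=O(\zeta(\Gamma)),\qquad\Gamma(V^i_{s^i})\lesssim|c^i|=O(\Gamma).$$
Since $\theta$ is a stability exponent for $V^i$, there is a bubble $U_i$ with $\|U_i-W_i\|_\la=O(\Gamma^\theta)$. This proves the first estimate in \eqref{est}.

Moreover $g_i^{-1}U_i\to V^i$, so $U_i\approx w_{x_i}$ by the observation following \eqref{single}. Lemma \ref{two}(a) gives $\int U_i^pU_k\lesssim Q=O(\Gamma)$. \qed

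\subsection{Proof of Theorem \ref{global}}
We use the qualitative decomposition. Let $u_m\ge0$, $\|u_m\|_\la\le E$ and $\Gamma(u_m)\to0$. Then a subsequence satisfies \eqref{seq}, for some $N\ge0$ and some bubbles with $\|V^i\|_\la\le E$.

This is the usual concentration compactness argument for a cocompact group \cite{TF}. If the sequence does not tend to zero, suitable translates converge weakly to a nontrivial solution. Subtracting it leaves a Palais--Smale sequence, by the Brezis--Lieb lemma, and lowers the squared norm by a fixed amount. So the process stops. Each profile is a weak limit of translates of $u_m$, and is therefore positive.

(a) Apply this to a sequence of bubbles. Their norms are bounded below, so $N\ge1$. Since $\Gamma=0<Q$ is excluded by Proposition \ref{inter}, we have $N=1$. This is compactness modulo $G$.

By \eqref{Vs}, the gradient of $s\mapsto I(V_s)$ is $c(s)$. So this function is analytic, and it is constant on $c^{-1}(0)$ near $0$. The remaining assertions follow from compactness and Proposition \ref{one}.

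(b) Suppose that $u_m$ violates \eqref{est} with $C=m$. The choice $N=0$ in \eqref{est} shows that $\Gamma(u_m)\to0$, so the decomposition applies. If it has at least one profile, Theorem \ref{main} gives a contradiction. Otherwise $u_m\to0$, and $\|u_m\|_\la^2\le\Gamma(u_m)\|u_m\|_\la+C\|u_m\|_\la^{p+1}$ gives $\|u_m\|_\la\lesssim\Gamma(u_m)$, again a contradiction.

The argument is the same in case (S) under the stated hypothesis. On a product of real hyperbolic spaces this hypothesis follows from moving planes, as we now recall.

Let $V$ be a bubble with a maximum at $o$, and fix a geodesic through $o$ in one factor. Let $\Sigma_t$ be the half-space beyond the hyperplane orthogonal to it at time $t$. Let $V^{(t)}$ be the reflection of $V$ in $\partial\Sigma_t$, and put $\psi_t=(V-V^{(t)})_+1_{\Sigma_t}$. Then $\|\psi_t\|_\la^2\le p\int V^{p-1}\psi_t^2$. So $\psi_t=0$ whenever $\int_{\{\psi_t>0\}}V^{p+1}$ is small, and in particular for large $t$.

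By the strong maximum principle, $t$ can be decreased until $V^{(t_0)}=V$. This happens at a finite $t_0$ because $V$ decays. By Hopf's lemma, $\nabla V\ne0$ on $\partial\Sigma_t$ for $t\ne t_0$. Hence $t_0=0$. So $V$ is invariant under all such reflections fixing $o$, and therefore under $K$. \qed

\section{The linear estimate}\label{s6}

\begin{proposition}\label{lin}
Let $\sigma$ and $\eta_{(i)}$ be as in Section \ref{s5}. For all large indices, all $\psi\in H^1$ and all vectors $\beta^i$,
$$\|\psi\|_\la+\sum_i|\beta^i|\lesssim\Big\|(L-p\sigma^{p-1})\psi+\sum_i\beta^i\cdot\eta_{(i)}\Big\|_{H^{-1}}+\sum_i\Big|\int\psi\,\eta_{(i)}\Big| .$$
\end{proposition}

\begin{proof}
Otherwise there are $\psi$ and $\beta^i$ for which the left side equals $1$ and the right side tends to zero. Along a subsequence, $g_i^{-1}\psi\rightharpoonup\psi_i$ and $\beta^i\to\beta^i_\infty$. Since $g_i^{-1}\sigma\to V^i$ locally uniformly, the pair $(\psi_i,-\beta^i_\infty)$ satisfies the equations in \eqref{inj} for $V^i$. Hence $\psi_i=0$ and $\beta_\infty^i=0$.

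Outside large balls around the points $x_i$, the function $\sigma$ is uniformly small. Inside them, Rellich's theorem applies. Therefore $\int\sigma^{p-1}\psi^2\to0$. Testing with $\psi$ gives $\|\psi\|_\la\to0$, a contradiction.
\end{proof}

\section{Interaction integral estimates}\label{s7}

\begin{proposition}\label{inter}
Under the assumptions of Theorem \ref{main}, $Q=O(\Gamma)$ along every sequence satisfying \eqref{seq}.
\end{proposition}

We argue by contradiction. From now on $N\ge2$ and $\Gamma=o(Q)$.

\subsection{The limiting equilibrium}
Pass to a subsequence along which $Q_{ik}/Q\to q_{ik}$. The numbers $q_{ik}$ are symmetric and not all zero.

For $k\ne i$, the function $v=Q^{-1}g_i^{-1}W_k$ is locally bounded. On any fixed ball it eventually solves $Lv=o(1)v$. So we may assume that it converges locally uniformly to a solution $h_{ik}\ge0$ of $Lh_{ik}=0$. This limit is positive if $q_{ik}>0$, and zero otherwise. Lemma \ref{two}(a) gives the uniform tail bound
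\begin{equation}\label{ui}
\int_{\{w\le t\}}w^p\,Q^{-1}g_i^{-1}W_k\lesssim t^{(p-1)/2}.
\end{equation}
In particular $\int w^ph_{ik}<\infty$.

\begin{lemma}\label{bal}
For every $i$, the identity is a critical point of the function
$$\Phi_i(g)=\sum_{k\ne i}\int h_{ik}(gx)\,V^i(x)^p\,dx,\qquad g\in G.$$
\end{lemma}

\begin{proof}
Let $X\in\mathfrak g$, and apply Lemma \ref{test} with $Z=XV^i_{s^i}$. By \eqref{kill}, the second term on the left vanishes. The first is $O(|c^i|\|\rho\|_\la)$, which is $O(\Gamma)+o(Q)$ by \eqref{rough}. Thus
$$\sum_{k\ne i}\int g_i^{-1}W_k\;X\big((V^i_{s^i})^p\big)=o(Q).$$
We have $|X((V^i_s)^p)|\lesssim w^p$, and $XV^i_{s^i}\to XV^i$ locally uniformly. Divide by $Q$ and use \eqref{ui} to obtain $\sum_k\int h_{ik}X((V^i)^p)=0$. By a change of variables and dominated convergence, this sum equals $-\frac d{dt}\big|_{t=0}\Phi_i(e^{tX})$.
\end{proof}

\subsection{A geometric lemma in the hyperbolic case}

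\begin{lemma}\label{dil}
Assume \textup{(H)}. For every $\xi\in\partial M$ there is $X\in\mathfrak g$ such that $\Ka_\xi\circ e^{tX}=e^t\Ka_\xi$ for all $t\in\R$.
\end{lemma}

\begin{proof}
\emph{Step 1. Some closed connected cocompact subgroup $\sP\subset G$ fixes a point $\omega\in\partial M$.}
We use Gromov's classification of actions \cite[Section 3]{CCMT}. It implies that, for a solvable group with unbounded orbits, exactly one or two points of $\partial M$ have a finite orbit. A connected group normalizing the solvable group fixes these points.

Let $\bar G$ be the adjoint group of the quotient of $G$ by its radical. The kernel $D$ of $G\to\bar G$ is closed, normal and solvable. If $D$ is not compact, it has unbounded orbits, and we take $\sP=G$.

If $D$ is compact, consider an Iwasawa decomposition $\bar G=\bar K\bar A\bar N$, in which $\bar K$ is compact. The preimage of $\bar A\bar N$ is closed, solvable and cocompact, and it has finitely many components. We take for $\sP$ its identity component.

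\emph{Step 2. The point $\omega$.}
If $g$ fixes $\xi$, then $\Ka_\xi\circ g=\chi_\xi(g)\Ka_\xi$, where $\chi_\xi(g)=\Ka_\xi(go)$ is a continuous character of the stabilizer. It suffices to show that $\chi_\xi$ is nontrivial on the identity component of the stabilizer $\sP_\xi$ of $\xi$ in $\sP$.

By Theorem \ref{anc}, $\Ka_\omega\approx1/w$ along a ray from $o$ to $\omega$. So $\Ka_\omega$ is unbounded. As $\sP$ is cocompact and connected, $\chi_\omega$ maps $\sP$ onto $(0,\infty)$. This settles the case $\xi=\omega$.

\emph{Step 3. The other points.}
Let $\xi\ne\omega$, and let $\gamma$ be a geodesic line from $\xi$ to $\omega$. Choose $b_j\in\sP$ such that $d(b_jo,\gamma(-j))$ is bounded.

Let $g\in\sP$. The isometry $b_jgb_j^{-1}$ fixes $\omega$ and moves $\gamma(-j)$ by a bounded distance. By hyperbolicity, it moves every point of $\gamma([-j,\infty))$ by a distance bounded independently of $j$. So a subsequence converges to some $g'\in\sP$ that moves all of $\gamma$ by a bounded distance. Then $g'\in\sP_\xi$ and $\chi_\omega(g')=\chi_\omega(g)$.

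Hence $\chi_\omega$ maps the Lie group $\sP_\xi$ onto $(0,\infty)$. This group has countably many components, so $\chi_\omega$ is nontrivial on its identity component.

Finally, Theorem \ref{anc} gives $\Ka_\xi\Ka_\omega\approx1$ along $\gamma$. Elements of $\sP_\xi$ map $\gamma$ to lines with the same endpoints, and these lie in a fixed neighbourhood of $\gamma$. So the character $\chi_\xi\chi_\omega$ is bounded on $\sP_\xi$. It is therefore trivial, and $\chi_\xi=\chi_\omega^{-1}$ on $\sP_\xi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inter} in case \textup{(H)}]
Let $J$ be the set of indices $i$ such that $q_{ik}>0$ for some $k$. Along a subsequence, a fixed pair $i,j\in J$ realizes the diameter of $\{x_k:k\in J\}$. For $k\in J\setminus\{i\}$, the Gromov product satisfies
$$2(x_j|x_k)_{x_i}=d(x_i,x_j)+d(x_i,x_k)-d(x_j,x_k)\ge d(x_i,x_k)\to\infty .$$
So, along a further subsequence, all the points $g_i^{-1}x_k$ with $k\in J\setminus\{i\}$ converge to the same $\xi\in\partial M$.

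By \eqref{w1}, $h_{ik}\lesssim\Ka_\xi$ for these $k$, while $h_{ik}=0$ for $k\notin J$. Minimality gives $\sum_kh_{ik}=a\Ka_\xi$, and $a>0$ because $i\in J$. With $X$ as in Lemma \ref{dil}, we get $\Phi_i(e^{tX})=e^t\Phi_i(\mathrm{id})$, where $\Phi_i(\mathrm{id})>0$. This contradicts Lemma \ref{bal}.
\end{proof}

\subsection{Two geometric lemmas for symmetric spaces}
Assume (S). Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition, and let $\fa\subset\mathfrak p$ be maximal abelian. We identify $\fa$ with its dual and with the flat $\exp(\fa)o$. Let $\mathcal C\subset\fa$ be the closed positive chamber. We denote the simple roots by $\alpha_j$, and the positive roots by $\beta$, with multiplicities $m_\beta$.

\begin{lemma}\label{chamber}
For $\sH\in\mathcal C\setminus\{0\}$, the vector $-\nabla\Gr(o,\cdot)$ at $\sH$ is tangent to $\fa$ and belongs to $\mathcal C$.
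\end{lemma}

\begin{proof}
The gradient of a $K$-invariant function is tangent to $\fa$. It suffices to prove the inclusion for $w=L^{-1}\phi$, since we may then let $\phi$ concentrate at $o$.

On $K$-invariant functions, $\Delta=\Delta_\fa+\nabla\log\Theta\cdot\nabla$, with $\Theta=\prod_\beta(\sinh\beta)^{m_\beta}$. Differentiating $Lw=\phi$, we find that $\psi=-\nabla w$ satisfies, in the open chamber,
$$L\psi+\mathcal M\psi=-\nabla\phi\in\mathcal C,\qquad\mathcal M=\sum_\beta m_\beta\frac{\beta\otimes\beta}{\sinh^2\beta}.$$
Write $\psi=\psi^++\psi^-$, where $\psi^+$ and $\psi^-$ are the projections onto $\mathcal C$ and onto its polar cone. Then $\psi^-=-\sum_jt_j\alpha_j$ with $t_j\ge0$, and $\alpha_j(\psi^+)=0$ whenever $t_j>0$.

Fix $j$ with $t_j>0$, and let $r_j$ be the reflection in $\alpha_j$. The multiples of $\alpha_j$ do not contribute to $\mathcal M\psi^+$. The other positive roots are permuted by $r_j$, and $\beta(\psi^+)=(r_j\beta)(\psi^+)\ge0$. If $\langle\beta,\alpha_j\rangle>0$, then $\beta\ge r_j\beta>0$ in the open chamber. So the pair $\{\beta,r_j\beta\}$ contributes
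$$m_\beta\,\langle\beta,\alpha_j\rangle\,\beta(\psi^+)\Big(\frac1{\sinh^2\beta}-\frac1{\sinh^2r_j\beta}\Big)\le0$$
to $\langle\mathcal M\psi^+,\alpha_j\rangle$. Hence $\langle\mathcal M\psi,\psi^-\rangle\ge\langle\mathcal M\psi^-,\psi^-\rangle\ge0$, and therefore $\langle L\psi,\psi^-\rangle\le0$.

Integrate this inequality over $\mathcal C$ against $\Theta$. There are no boundary terms, since $\psi$ is smooth on $\fa$, $\Theta$ vanishes on the walls, and $w\in H^2(M)$. As $\psi^-$ is the projection of $\psi$ onto a convex set, $\langle\nabla\psi,\nabla\psi^-\rangle\ge|\nabla\psi^-|^2$. We obtain
$$\int_{\mathcal C}\big(|\nabla\psi^-|^2-\la|\psi^-|^2\big)\Theta\le0.$$
So the $K$-invariant function $|\psi^-|$ has zero $\|\cdot\|_\la$-norm, and $\psi^-=0$.
\end{proof}

\begin{lemma}\label{araki}
Let $z\in M$ and $Y=\frac12\nabla d(z,\cdot)^2$. If $\sH,\sv\in T_xM$ lie in a common closed Weyl chamber, then $\langle\nabla_\sH Y,\sv\rangle\ge\langle\sH,\sv\rangle$.
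\end{lemma}

\begin{proof}
We may take $x=o$ and $\sH,\sv\in\mathcal C$. Put $A=\ad Y(o)$. The Jacobi equation gives $\nabla Y=A\coth A$ on $\mathfrak p$. We have
$$t\coth t=1+2\sum_{j\ge1}\frac{t^2}{t^2+\pi^2j^2},\qquad\frac{t^2}{t^2+a^2}=\frac a2\int_\R e^{-a|s|}(1-\cos st)\,ds .$$
So it suffices to show that $\langle\cos(sA)\sH,\sv\rangle\le\langle\sH,\sv\rangle$ for real $s$.

Extend the metric to an invariant scalar product on the compact form $\mathfrak u=\mathfrak k\oplus i\mathfrak p$. The left side then equals $\langle e^{isA}(i\sH),i\sv\rangle$, and $e^{isA}$ is an inner automorphism of $\mathfrak u$.

Choose a maximal torus of $\mathfrak u$ containing $i\fa$. Each of its roots restricts on $\fa$ to a restricted root or to zero, and so does not take opposite signs at $\sH$ and $\sv$. Thus $i\sH$ and $i\sv$ lie in a common closed chamber of this torus. By Kostant's convexity theorem \cite{Ko}, the linear function $\langle\cdot,i\sv\rangle$ attains its maximum over the adjoint orbit of $i\sH$ at $i\sH$.
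\end{proof}

\begin{proof}[Proof of Proposition \ref{inter} in case \textup{(S)}]
Let $\Ka_{ik}$ be the limit given by Theorem \ref{gjt} for the points $y=g_i^{-1}x_k$.

We first show that $h_{ik}$ is a multiple of $\Ka_{ik}$. Since $V^k_{s^k}\to V^k$ in $\Bw$, we may replace $W_k$ by $g_kV^k$ in the definition of $h_{ik}$. Now $V^k=L^{-1}(V^k)^p$, and convolution of $K$-bi-invariant functions on $G$ is commutative. Hence
$$(g_i^{-1}g_kV^k)(go)=\int\Gr(gz,y)\,F(z)\,dz,\qquad g\in G,$$
where $F(g'o)=V^k(g'^{-1}o)^p$ is $K$-invariant and $F\lesssim w^p$. Divide by $Q$ and pass to the limit, using \eqref{tail}. By \eqref{mv}, the limit is a multiple of $\Ka_{ik}(go)$, as claimed.

A second use of \eqref{mv} gives $\Phi_i(g)=\sum_{k\ne i}a_{ik}\Ka_{ik}(go)$, where
$$a_{ik}=\int h_{ik}(V^i)^p=\lim Q^{-1}\langle g_iV^i,g_kV^k\rangle_\la .$$
These numbers are symmetric, and $a_{ik}>0$ exactly when $q_{ik}>0$. So Lemma \ref{bal} says that
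\begin{equation}\label{force}
\mathbf F_i:=\sum_{k\ne i}a_{ik}\,\nabla\log\Gr(\cdot,x_k)\big|_{x_i}\longrightarrow0\qquad\text{for every }i.
\end{equation}

Join $i$ and $k$ by an edge when $a_{ik}>0$. Let $J$ be a connected component of this graph that contains an edge. By \eqref{w1}, $d(x_i,x_k)\approx|\log Q|$ for every edge. So the points $x_i$, $i\in J$, lie within distance $C|\log Q|$ of one of them, which we call $z$. With $Y$ as in Lemma \ref{araki}, \eqref{force} gives
\begin{equation}\label{vir}
\sum_{i\in J}\langle Y(x_i),\mathbf F_i\rangle=o(|\log Q|).
\end{equation}

Consider an edge $\{i,k\}$. Choose a maximal flat containing $x_i$ and $x_k$, and write $\sH=x_k-x_i$ in this flat. By Lemma \ref{chamber} and translation invariance along the flat, there is a parallel vector field $\sv$ on the flat, in a common closed chamber with $\sH$, such that
$$\nabla\log\Gr(\cdot,x_k)\big|_{x_i}=\sv,\qquad\nabla\log\Gr(x_i,\cdot)\big|_{x_k}=-\sv .$$
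Theorem \ref{gjt} gives $\langle\sH,\sv\rangle\gtrsim|\sH|$ for large indices. By Lemma \ref{araki}, the contribution of this edge to \eqref{vir} is $a_{ik}$ times
$$\langle Y(x_i),\sv\rangle-\langle Y(x_k),\sv\rangle=-\int_0^1\langle\nabla_\sH Y,\sv\rangle(x_i+t\sH)\,dt\le-\langle\sH,\sv\rangle\le-c|\log Q| .$$
Summing over the edges contradicts \eqref{vir}.
\end{proof}

\section{Counterexamples for $1<p\le2$}\label{s8}

We prove Theorem \ref{sharp}. Let $g_1=\mathrm{id}$, and let $g_2\in G$ run through a sequence with $x_2=g_2o\to\infty$. Put $x_1=o$, $W_i=g_iV$, $\sigma=W_1+W_2$ and $Q=Q(x_1,x_2)$. Since $p\le2$, we have $Q=o(\zeta(Q))$.

\subsection{A function with residual $O(Q)$}
The linear map in Proposition \ref{lin} is Fredholm of index zero, so it has a uniformly bounded inverse. The map $R:H^1\to H^{-1}$ has a small Lipschitz constant on small balls. The contraction principle and Lemma \ref{many} give $\rho$, $c^1$ and $c^2$ that solve \eqref{rho} with $h=0$ and satisfy
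$$\int\rho\,\eta_{(i)}=0,\qquad\|\rho\|_\la+|c^1|+|c^2|\lesssim\zeta(Q).$$

The proof of Lemma \ref{test} uses only this equation and this bound. We apply it with $Z$ in the kernel of $L-pV^{p-1}$, which lies in $\Bw$ by Lemma \ref{weight}(b). This yields $|c^i|\lesssim Q$.

The function $\tilde u=\sigma+\rho$ solves $L\tilde u-|\tilde u|^{p-1}\tilde u=-\sum_ic^i\cdot\eta_{(i)}$. Its negative part satisfies $\tilde u_-\le|\rho|$, so testing with $\tilde u_-$ gives
$$\|\tilde u_-\|_\la^2\le o(1)\|\tilde u_-\|_\la^2+CQ\|\tilde u_-\|_\la.$$
The functional $\Gamma$ is Lipschitz on bounded sets. Therefore $u=\tilde u_+$ satisfies
\begin{equation}\label{ce}
u\ge0,\qquad\|u-\sigma\|_\la\to0,\qquad\Gamma(u)\lesssim Q .
\end{equation}

\subsection{The distance to sums of bubbles}
Suppose that, along a subsequence, there are sums of bubbles $v=\sum_jU_j$ with $\|u-v\|_\la=o(\zeta(Q))$. Then \eqref{ce} gives $\Gamma(v)=o(\zeta(Q))$. We show that this is impossible.

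The scalar product of two bubbles is positive, so $\sum_j\|U_j\|_\la^2\le\|v\|_\la^2$ is bounded. Hence the number of terms is bounded. By Theorem \ref{global}(a) and the observation following \eqref{single}, $U_j\approx w_{y_j}$ for suitable points $y_j$, uniformly.

Since $\|v-\sigma\|_\la\to0$, each of $x_1$ and $x_2$ lies within a bounded distance of some $y_j$. So we may assume $U_1\approx w_1$ and $U_2\approx w_2$, where $w_i=w_{x_i}$. It follows that
$$F:=v^p-\sum_jU_j^p\ge(U_1+U_2)^p-U_1^p-U_2^p\gtrsim\max\{w_1,w_2\}^{p-1}\min\{w_1,w_2\}.$$
Moreover $\Gamma(v)^2=\iint\Gr(x,y)F(x)F(y)\,dx\,dy$. Thus, for any family of disjoint unit balls $B_l$,
$$\Gamma(v)^2\gtrsim\sum_l\Big(\inf_{B_l}F\Big)^2 .$$

By Theorem \ref{anc}, $w_1w_2\approx Q$ along a minimizing geodesic from $x_1$ to $x_2$.
\begin{itemize}
\item If $p<2$, take one ball, centred at a point of this geodesic where $w_1=w_2$. There $F\gtrsim Q^{p/2}$.
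\item If $p=2$, then $F\gtrsim Q$ on every unit ball centred on the geodesic. By \eqref{w1}, there are at least $c|\log Q|$ disjoint such balls.
\end{itemize}
In both cases $\Gamma(v)\gtrsim\zeta(Q)$, a contradiction.

So, for large indices, the distance from $u$ to every sum of bubbles is at least $c\,\zeta(Q)\gtrsim\zeta(\Gamma(u))$. In particular $u$ is not a bubble, and $\Gamma(u)>0$. This proves Theorem \ref{sharp}. \qed

\end{document}
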